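\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hh}{\mathsf h}
\newcommand{\JJ}{\mathsf J}
\newcommand{\uu}{\mathsf u}
\newcommand{\ww}{\mathsf w}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Edge Hamiltonians and the splitting of the low energy spectrum of the AKLT chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Vecchio, Fr\"ohlich, Pizzo and Ranallo determined, to first order, how a finite-range perturbation splits the four lowest levels of the open AKLT chain. We determine the splitting to all orders, and for interactions of arbitrary range. The $4\times4$ effective Hamiltonian is analytic on a ball of interactions whose radius does not depend on the length $N$ of the chain. It is a sum of two edge Hamiltonians, up to a term that decays in $N$ like the interaction itself. For a small Heisenberg tail $t|i-j|^{-\alpha}$ with $\alpha>1$, the singlet--triplet splitting is $tN^{-\alpha}(1+o(1))$, with no higher-order correction to the coefficient. We also show that the first-order theorem holds for all many-body terms of size $v_r$ on intervals of length $r$ if and only if $\sum_r rv_r<\infty$.
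\end{abstract}

\section{Introduction}

This paper concerns the four lowest energy levels of an open AKLT chain \cite{AKLT} under a weak perturbation. For a finite-range perturbation of strength $t$, Del Vecchio, Fr\"ohlich, Pizzo and Ranallo \cite{DFPRa} proved that these levels stay separated from the others by at least a quarter of the unperturbed gap. They also proved that the level spacings are given by first-order perturbation theory in the $d$ bonds nearest to each end, with an error $|t|3^{-(d-1)}+o(|t|)$, uniformly in the length $N$.

The term $o(|t|)$ does not decrease with $d$ or $N$, so this formula cannot resolve the interaction between the two edge spins of a long chain. Our aim is to remove that term, and to find out how far the hypothesis of finite range can be relaxed. Two features of the model make this possible.

\smallskip
\noindent i) The interaction terms are projections. The semigroup is therefore an average of random products of projections, and these have exact light cones.

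\noindent ii) In valence-bond coordinates the ground states are products of singlets and two free qubits. Imaginary-time histories can therefore be cut into segments whose weights are $4\times4$ matrices.
\smallskip

Stability of the gap on a ring, with analyticity of the ground state, is due to Yarotsky \cite{Y}; see \cite{SW} for other matrix product states. The spectral flow method of \cite{BHM,MZ,NSY} treats rapidly decaying perturbations, and Moon and Nachtergaele \cite{MN} adapted it to open chains. Michalakis and Zwolak \cite{MZ} indicate that, on a ring, decay faster than $r^{-3}$ suffices. Analytic perturbation theory around a unique product state is developed in \cite{DS,DFPR}. For summable long-range perturbations, Lapa and Levin \cite{LL} proved stability of Ising-type models, and \cite{CMS} bounds the response of local expectations without establishing a gap. Numerical and field-theoretic work \cite{G} finds that the Haldane phase survives power-law interactions and acquires algebraic tails. To our knowledge, none of these works controls the edge splitting of the AKLT chain beyond first order.

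Our tools have classical sources. Space-time polymer expansions for spin-1 chains appear in \cite{KT,Y}, and Poisson representations in \cite{AN}. We use the convergence criterion of \cite{KP}, the heaps of \cite{V}, and a renewal argument of Ornstein--Zernike type as in \cite{CIV}. Section \ref{sec:block} is a multiscale version of the block-diagonalization of \cite{FP,DFPRa}, with relative bounds as in \cite{BHM}.

\subsection{Definition of the Model}

\subsubsection{The AKLT chain}

Let $\Lambda=\{1,\dots,N\}$, $N\ge2$, carry spin-1 operators $\mathbf S_i$, and let $h_i$ be the projection onto total spin 2 on the bond $\{i,i+1\}$. For an interval $I$, let $H_I$ be the sum of the $h_i$ over the bonds in $I$, let $P_I$ be the projection onto its kernel, and let $Q_I=1-P_I$. Write $H^0=H_\Lambda$ and $P=P_\Lambda$. We use the following facts from \cite{AKLT}; see also \cite[Section 1.1]{DFPRa}.

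\begin{itemize}
\item[i)] $P_J\le P_I$ if $I\subseteq J$. There is $\gamma>0$ with $H_I\ge\gamma Q_I$ for all intervals. We take the largest such $\gamma$.
\item[ii)] $\Ran P_I$ is the range of the valence-bond map $\Gamma_I$, defined on $\C^2\otimes\C^2$. For one site, $\Gamma_I$ is $\sqrt{4/3}$ times the projection onto the triplet. For adjacent intervals,
\[
\Gamma_{I\cup I'}(u\otimes v)=(\Gamma_I\otimes\Gamma_{I'})(u\otimes\varsigma\otimes v),
\]
where $\varsigma$ is the normalized singlet. Since $\langle\varsigma,\sigma^a\otimes\sigma^b\varsigma\rangle=-\delta_{ab}$, induction gives
\begin{equation}\label{gram}
\Gamma_I^*\Gamma_I=1-(-\tfrac13)^{|I|}\textstyle\sum_a\sigma^a\otimes\sigma^a .
\end{equation}
We write $\Gamma=\Gamma_\Lambda$.
\item[iii)] There is a state $\omega$ such that, if $I$ extends at least $L$ sites beyond the support of $A$ on both sides,
\begin{equation}\label{ltqo}
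\|P_I(A-\omega(A))P_I\|\le C3^{-L}\|A\|.
\end{equation}
\end{itemize}

\subsubsection{Light cones}

Let each bond \emph{ring} at the times of an independent Poisson process of rate one on $[0,\tau]$. Let $G$ be the time-ordered product of the projections $1-h_i$, one for each ring. Then $e^{-\tau H^0}=\E\,G$. We also allow finitely many further operators to be inserted in $G$ at fixed times.

An interval $I$ generates a shrinking \emph{window} $I(s)$. We set $I(0)=I$, and whenever a bond joining $I(s)$ to its complement rings, its endpoint is removed from $I(s)$.

\begin{lem}\label{window}
(a) Suppose $\psi\in\Ran P_I$ and no inserted operator acts on $I$. For any configuration of rings, the vector obtained from $\psi$ at time $s$ lies in $\Ran P_{I(s)}$. Rings on bonds inside $I(\tau)$ can be omitted from $G\psi$.

(b) Let $I_1,\dots,I_m$ be disjoint, non-adjacent intervals on which no inserted operator acts. Let $I_r^\circ\subseteq I_r$ be a nonempty interval that omits at least $\ell$ sites at each end of $I_r$ which is not an end of $\Lambda$. Let $\E'$ average over the rings on bonds meeting some $I_r$, the other rings being fixed. If $b$ is the product of the norms of the inserted operators, then
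\[
\Big\|\prod_rQ_{I_r^\circ}\;\E'G\Big\|\le b\,\big(e^{-\gamma\tau}+2\tau^\ell/\ell!\big)^m .
\]
\end{lem}

\begin{proof}
(a) A ring inside $I(s)$ acts as the identity on $\Ran P_{I(s)}$. Every other factor acts outside the updated window, and $P_{I(s)}$ increases when the window shrinks.

(b) Follow each window until it loses a site of $I_r^\circ$. If this happens, say that it \emph{fails} and stop following it. The windows move independently, and each fails with probability at most $2\tau^\ell/\ell!$. Condition on their motion, and let $\mathcal R$ be the set of those that never fail. By the Markov property, the rings away from the moving boundary bonds are still Poisson. During a time $u$ between two moves, the conditional average is thus the tensor product of the operators $e^{-uH_{I_r(s)}}$, $r\in\mathcal R$, with an operator acting elsewhere. The norm of the latter is at most the product of the norms inserted during that time.

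Apply $\prod_{r\in\mathcal R}Q_{I_r(s)}$ to the evolving vector. Between moves, the norm of the result gains a factor $e^{-\gamma u|\mathcal R|}$. At a move it does not increase, because $Q_{I_r(s)}$ decreases and the ring acts outside the new windows. As $Q_{I_r^\circ}\le Q_{I_r(\tau)}$, the conditional norm is at most $be^{-\gamma\tau|\mathcal R|}$. Now average over the motion.
\end{proof}

\subsubsection{Perturbations and the effective Hamiltonian}

An interaction is a family $V=(V_X)$, where $X$ runs over all nonempty subsets of $\Lambda$ and $V_X$ acts on $X$. We also write $V$ for $\sum_XV_X$, and set $K=H^0+V$. For $a>0$ and a positive function $F$ with $F(0)=1$, define
\[
\|V\|_a=\max_x\sum_{X\ni x}e^{a|X|}\|V_X\|,\qquad
\|V\|_F=\max_{x,y}\frac1{F(|x-y|)}\sum_{X\ni x,y}e^{a|X|}\|V_X\| .
\]
Here $|X|$ is the number of sites in $X$, so $\|V\|_a$ imposes no decay with distance beyond summability. Note that $\|V\|_a\le\|V\|_F$.

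For Hermitian $V$, let $E_1\le E_2\le\cdots$ be the eigenvalues of $K$. Suppose that $E_4<E_5$, let $\cP$ be the spectral projection for $E_1,\dots,E_4$, and suppose that $S=\Gamma^*\cP\Gamma$ is invertible. Then $U=\cP\Gamma S^{-1/2}$ is an isometry onto $\Ran\cP$, and $U^*KU$ is the effective Hamiltonian of degenerate perturbation theory in symmetric form (cf.\ \cite{dC}). Its traceless part $\hh(V)$ has exactly the spacings of $E_1,\dots,E_4$. It decomposes uniquely as
\[
\hh=\hh_L\otimes1+1\otimes\hh_R+\JJ ,
\]
where $\hh_L$ and $\hh_R$ are traceless and both partial traces of $\JJ$ vanish.

\subsection{Main Results}

\begin{mainthm}\label{A}
Let $a,\eta>0$. There are $\bar t,C>0$ such that the following holds for all $N$ and all Hermitian $V$ with $\|V\|_a<\bar t$.
\begin{itemize}
\item[(i)] $E_5-E_4\ge\gamma-\eta$, and $S$ is invertible.
\item[(ii)] The function $\hh$ extends holomorphically to the ball $\|V\|_a<\bar t$ of complex interactions, and is bounded there by $C$. Its perturbation series $\hh=\sum_{k\ge1}\hh_k$ satisfies $\|\hh_k(V)\|\le C(\|V\|_a/\bar t)^k$. In particular, the spacings of $E_1,\dots,E_4$ are those of $PVP$ on $\Ran P$, up to $C\|V\|_a^2$.
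\item[(iii)] For each $\alpha>1$ there are $\mu_0,\bar t',C'>0$, independent of $N$, with the following property. Let $F(r)=e^{-\mu r}(1+r)^{-\alpha}$ with $0\le\mu\le\mu_0$, and let $\|V\|_F<\bar t'$. Then
\begin{equation}\label{decouple}
\|\JJ\|\le C'\|V\|_F\,F(N).
\end{equation}
If $V'$ is an interaction on a chain of length $N'$ with $\|V'\|_F<\bar t'$, and $V'_X=V_X$ for all $X\subseteq[1,d]$, where $d\le\min(N,N')$, then
\begin{equation}\label{local}
\|\hh_L(V)-\hh_L(V')\|\le C'\max(\|V\|_F,\|V'\|_F)\sum_{r\ge d}F(r).
\end{equation}
The mirror statement holds for $\hh_R$.
\end{itemize}
\end{mainthm}

The bound \eqref{decouple} is attained, and in the isotropic case the coefficient can be computed.

\begin{maincor}\label{B}
Let $V=t\sum_{i<j}|i-j|^{-\alpha}\mathbf S_i\cdot\mathbf S_j$ with $\alpha>1$. Let $0<\beta\le1$ and $\beta<\alpha-1$. For $|t|$ below a threshold independent of $N$, the four lowest levels form a singlet and a triplet, and uniformly in $t$,
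\[
E_{\rm triplet}-E_{\rm singlet}=t\,N^{-\alpha}\big(1+O(N^{-\beta})\big).
\]
\end{maincor}

The weight $e^{a|X|}$ is necessary for analyticity (Proposition \ref{sharp}). The first-order theorem does not need it.

\begin{mainthm}\label{C}
Let $v_r\ge0$. Consider $K=H^0+t\sum_IV_I$ with $t$ real, where $I$ runs over intervals and $V_I$ is Hermitian with $\|V_I\|\le v_{|I|}$. Let $e_1\le e_2\le\cdots$ be the eigenvalues of $H^0$.
\begin{itemize}
\item[(i)] There are absolute constants $\bar t,C>0$ such that, if $\sum_rrv_r\le1$ and $|t|<\bar t$, then for some real $E$,
\[
|E_k-E-e_k|\le C|t|(1+e_k)\qquad\text{for all }k.
\]
In particular $E_5-E_4\ge\gamma-C'|t|$, with $C'$ absolute.
\item[(ii)] Under the same conditions, the spacings of $E_1,\dots,E_4$ are those of $tP\sum_IV_IP$ on $\Ran P$, up to $o(|t|)$. For given $(v_r)$, this is uniform in $N$ and in the $V_I$.
\item[(iii)] If $\sum_rrv_r=\infty$, there are such $V_I$ and couplings $t_N\to0$ for which $E_1=E_5$.
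\end{itemize}
\end{mainthm}

\begin{rem}
Consider the nearest-neighbour setting of \cite{DFPRa}. Theorem \ref{C} replaces their gap $\gamma/4$ by $\gamma-O(|t|)$, and Theorem \ref{A}(ii) replaces their $o(|t|)$ by $O(t^2)$. Theorem \ref{A}(iii) removes this term altogether. Compute $\hh_L$ from the chain formed by the first $d$ sites, and $\hh_R$ from the last $d$ sites. Then $\hh_L\otimes1+1\otimes\hh_R$ gives the true spacings up to $O(|t|e^{-\mu_0d})$.

If $V$ is invariant under the rotations by $\pi$ about two orthogonal axes, then $\hh_L=\hh_R=0$ by covariance. In that case $E_4-E_1\le2C'\|V\|_FF(N)$.
\end{rem}

\begin{rem}
Two questions remain open. We do not know whether the gap is stable when $a=0$ and the sets $X$ are arbitrary. Theorem \ref{C} settles this for interactions on intervals with a translation-invariant bound. Nor do we know whether, for finite-range perturbations, the rate $\mu_0$ can be taken close to $\log3$ as $t\to0$.
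\end{rem}

\noindent\textbf{Notation.} Constants $C$ may change from line to line and never depend on $N$. They may depend on the fixed parameters of the theorem being proved. The symbol $O_N(\cdot)$ allows a dependence on $N$.

\section{The Space-Time Expansion}\label{sec:exp}

We expand $\Gamma^*e^{-n\tau K}\Gamma$ for complex $V$, using a time step $\tau$ and a block length $\ell$ chosen in Section \ref{sec:weights}. We assume $N\ge25\ell$. For shorter chains, Theorem \ref{A} is ordinary analytic perturbation theory, since $F(N)$ is then bounded below.

\subsection{Coarse graining}

Divide $\Lambda$ into consecutive blocks $B_1,\dots,B_M$ of length $\ell$, the last having length in $[\ell,2\ell)$. Blocks with any other index are empty. Fix $\C^2\subset\C^D$ with $D=3^\ell$. Let $\Phi_j$ map $\C^D\otimes\C^D$ onto the Hilbert space of $B_j$ as follows. On $\C^2\otimes\C^2$ it equals $\Gamma_{B_j}$, and on the orthogonal complement it is a partial isometry onto $\Ran Q_{B_j}$.

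Put $\Phi_j^+=\Phi_j^*(\Phi_j\Phi_j^*)^{-1}$, and let $g_j$ be $\Gamma_{B_j}^*\Gamma_{B_j}-1$, extended by zero. By \eqref{gram}, $\|g_j\|\le3^{1-\ell}$, and $\|\Phi_j\|\|\Phi_j^+\|\to1$ as $\ell\to\infty$. We write $\Phi_Y,\Phi_Y^+$ for the tensor products over a set $Y$ of blocks, and $\Phi,\Phi^+$ for those over all blocks.

For $0\le c\le M$, \emph{cell} $c$ consists of the right factor $\C^D$ of block $c$ and the left factor of block $c+1$. Its \emph{vacuum projection} $\pi_c$ projects onto $\varsigma$ if $0<c<M$, and onto $\C^2$ if $c\in\{0,M\}$. Let $\Omega$ be the natural isometry from $\C^2\otimes\C^2$ onto the joint vacuum. Then $\Phi\Omega=\Gamma$, $\Phi\Phi^+=1$ and $\Phi^*=\prod_j(1+g_j)\Phi^+$. Hence
\begin{equation}\label{start}
\Gamma^*e^{-n\tau K}\Gamma=\Omega^*\prod_j(1+g_j)\,\big(\Phi^+e^{-\tau K}\Phi\big)^n\,\Omega .
\end{equation}
If $\phi$ is in the vacuum on the cells $j-1,\dots,j'$, then $\Phi\phi\in\Ran P_{B_j\cup\dots\cup B_{j'}}$ and $\Phi_j^+\Phi_j\phi=\phi$. Conversely, the form of the ground states gives
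\begin{equation}\label{excited}
(1-\pi_c)\Phi^+=(1-\pi_c)\Phi^+Q_{B_c\cup B_{c+1}} .
\end{equation}

A block is \emph{fast} during a time step if its internal bonds ring in succession, from left to right or from right to left. Otherwise it is \emph{slow}. These events are independent for different blocks. If $\ell>\tau$, block $j$ is fast with probability
\[
q_j\le q:=2\tau^{\ell-1}/(\ell-1)!\,.
\]

\subsection{The Algorithm}

The $k$-th factor $\Phi^+e^{-\tau K}\Phi$ in \eqref{start}, counted from the right, is \emph{step} $k$. It leads from time $k-1$ to time $k$. We decompose it as follows.

\begin{itemize}
\item[a)] Dyson's series gives $e^{-\tau K}=\sum_{\mathcal X_k}\int_{\mathcal X_k}\E\,G$, where $\mathcal X_k$ is the set of those $X$ for which $-V_X$ is inserted at least once. The symbol $\int_{\mathcal X_k}$ stands for $\prod_{X\in\mathcal X_k}\sum_{m\ge1}\frac1{m!}\int_{[0,\tau]^m}$, taken over the insertion times. Let $b(X)$ be the set of indices of the blocks meeting $X$. Cells within distance 2 of some $b(X)$, $X\in\mathcal X_k$, are \emph{free} at time $k$.
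\item[b)] After the step, insert $\pi_c+(1-\pi_c)$ at each cell that is not free, and expand. Let $\mathcal E_k$ be the set of \emph{excited} cells, where $1-\pi_c$ is chosen, and let $\Pi_k$ be the resulting projection. Free and excited cells are \emph{active} at time $k$. No cell is active at time 0.
\item[c)] Block $j$ is \emph{busy} if $|j-c|\le2$ for some cell $c$ that is active at time $k-1$ or $k$. Split the expectation according to the set $\mathcal F_k$ of non-busy blocks that are fast.
\end{itemize}
We also expand $\prod_j(1+g_j)$.

Each term is labelled by a family $\Xi$ of \emph{pieces}. The pieces in \emph{layer} $k\le n$ are the elements of $\mathcal X_k$, $\mathcal E_k$ and $\mathcal F_k$. Those in layer $n+1$ are the chosen factors $g_j$. The \emph{core} of a piece is $b(X)$, $\{c\}$ or $\{j\}$, according to its type.

We work in the space-time $\{0,\dots,M\}\times\{1,\dots,n+1\}$, whose coordinates we call \emph{columns} and \emph{slots}. The \emph{support} of a piece $\xi$ in layer $k$ consists of the points in slots $k$ and $k+1$ whose column is within distance 6 of the core. Its cardinality $|\xi|$ is at most $26$ times that of the core. Words such as ``meets'' and ``disjoint'' refer to supports.

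Let $Y_k$ be the set of blocks that are busy, belong to $\mathcal F_k$, or are adjacent to such a block. Let $G_{Y_k}$ be $G$ with only the rings on bonds inside these blocks or between two of them. Set
\[
O_k=\prod_{j\in Y_k}(1-q_j)^{-1}\;\Pi_k\Phi_{Y_k}^+\Big(\int_{\mathcal X_k}\E\big[G_{Y_k};\mathcal F_k\big]\Big)\Phi_{Y_k},
\qquad
w(\Xi)=\Omega^*\Big(\prod_{\text{chosen }j}g_j\Big)O_n\cdots O_1\Omega .
\]
The expectation is restricted to the event that $\mathcal F_k$ is exactly the set of fast non-busy blocks in $Y_k$. We put $w(\Xi)=0$ if $\Xi$ violates b) or c), that is, if an excited cell is free or a block of $\mathcal F_k$ is busy.

\begin{lem}\label{represent}
With $q_*=\prod_j(1-q_j)$, we have $\Gamma^*e^{-n\tau K}\Gamma=q_*^n\sum_\Xi w(\Xi)$. Moreover:
\begin{itemize}
\item[(a)] If $\Xi$ avoids column $0$ or column $M$, then $w(\Xi)$ acts trivially on the corresponding qubit. If $\Xi$ and $\Xi'$ are disjoint and neither of these two columns is met by both, then $w(\Xi\cup\Xi')=w(\Xi)w(\Xi')$.
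\item[(b)] If layer $k\le n$ is empty, then $w(\Xi)$ is the weight of the later pieces times the weight of the earlier ones.
\item[(c)] Weights are invariant under simultaneous shifts of $n$ and all layers. Weights of families avoiding slot $n+1$ do not depend on $n$.
\end{itemize}
\end{lem}

\begin{proof}
In step $k$, consider a maximal run of slow, non-busy blocks. Its cells are in the vacuum at time $k-1$, and no insertion acts on it. The window generated by the run cannot lose the innermost site of a slow end block, and it does not shrink from an end of $\Lambda$. By Lemma \ref{window}(a), we may replace $G$ by $G_{Y_k}$. On each block outside $Y_k$, the operator $\Phi_j^+\Phi_j$ then acts trivially and the expectation gives $1-q_j$. This proves the formula.

For (a), note that both cells of each block in $Y_k$ lie in slot $k$ of $\supp\Xi$. Disjoint families therefore use disjoint cells, bonds and insertions in each step, and $O_k$ is a tensor product. A cell that is active for one family at time $k$ lies in slots $k$ and $k+1$ of that family, so the other family does not touch it in those steps. All inactive cells are projected onto their vacuum, which is one-dimensional for $0<c<M$. Hence the weights factorize. The constraints in b) and c) only involve pieces that meet.

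For (b), observe that $\Pi_k=\Omega\Omega^*$. Part (c) is immediate from the definitions.
\end{proof}

\subsection{Diagrams}

A \emph{polymer} is a nonempty family of pieces that is connected under the relation of meeting. It is an \emph{edge} polymer if it meets column $0$ or $M$, and a \emph{bulk} polymer otherwise. Bulk polymers have scalar weights. Let $\cZ_n(\mathcal U)$ be the total weight of the families of disjoint bulk polymers avoiding a set $\mathcal U$, and let $\cZ_n=\cZ_n(\emptyset)$. Lemma \ref{represent} gives
\begin{equation}\label{edge}
\Gamma^*e^{-n\tau K}\Gamma=q_*^n\sum_{\Xi}w(\Xi)\,\cZ_n(\supp\Xi),
\end{equation}
where $\Xi$ now runs over families of disjoint edge polymers.

A \emph{heap on} $\mathcal U$ is a finite, possibly empty sequence $\mathcal C_1,\dots,\mathcal C_r$ of nonempty families of disjoint bulk polymers. Each polymer of $\mathcal C_1$ must meet $\mathcal U$, and each polymer of $\mathcal C_{i+1}$ must meet one of $\mathcal C_i$. The weight of the heap is the product of $-w(\chi)$ over its polymers $\chi$.

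A \emph{diagram} is a family $\Xi$ of disjoint edge polymers together with a heap on $\supp\Xi$. Its weight is $w(\Xi)$ times the weight of the heap. Let $\widehat G_n$ be the sum of the weights of all diagrams.

\section{Operator norms and control of the expansion}

\subsection{Estimate of the weights}\label{sec:weights}

We may assume $\eta<\gamma$. Fix $\theta\le a/52$ below a small absolute constant, and set
\[
\kappa=(\gamma-\eta/2)\tau,\qquad R=e^\kappa/4,\qquad\delta=(2e^{-\eta\tau/2})^{1/5}.
\]
First take $\tau$ so large that $\delta$ is small, $R\ge5$ and $\tau^{-1}\log6\le\eta/2$. Then take $\ell>\tau$ so large that
\[
q\le\min(e^{-\gamma\tau},\delta e^{-\kappa}),\qquad3^{1-\ell}\le\delta,\qquad\|\Phi_j\|\|\Phi_j^+\|\le(1-q)e^\theta .
\]
Finally take $\bar t\le1/\tau$ small.

Define $\nu(\xi)=2\tau e^\kappa\|V_X\|e^{\theta|\xi|}$ for a piece coming from $V_X$, and $\nu(\xi)=\delta e^{\theta|\xi|}$ for the other pieces. Since $e^{2\theta|\xi|}\le e^{a|X|}$ for pieces of the first kind, these choices can be made so that, for every point $x$,
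\begin{equation}\label{KP}
\sum_{\xi\ni x}2\nu(\xi)e^{\theta|\xi|}\le C_0\big(\delta+\ell\tau e^\kappa\bar t\big)\le\theta .
\end{equation}
Here $C_0$ is an absolute constant.

\begin{lem}\label{weights}
If $\Xi$ occupies $L$ of the layers $1,\dots,n$, then $\|w(\Xi)\|\le e^{-\kappa L}\prod_{\xi\in\Xi}\nu(\xi)$.
\end{lem}

\begin{proof}
Choose $m=\lceil|\mathcal E_k|/5\rceil$ excited cells at mutual distances at least 5. For each such cell $c$, take $I=B_{c-1}\cup\dots\cup B_{c+2}$ and $I^\circ=B_c\cup B_{c+1}$. These blocks are busy, so the event defining $\mathcal F_k$ involves no bond meeting them. No insertion acts on them, because $c$ is not free. By \eqref{excited} and Lemma \ref{window}(b),
\[
\|O_k\|\le e^{\theta|Y_k|}\,q^{|\mathcal F_k|}\,(2e^{-\gamma\tau})^m\prod_{X\in\mathcal X_k}\big(e^{\tau\|V_X\|}-1\big).
\]
If $m\ge1$, then $(2e^{-\gamma\tau})^m\le e^{-\kappa}\delta^{|\mathcal E_k|}$. Also $q\le e^{-\kappa}\delta$ and $e^{\tau\|V_X\|}-1\le2\tau\|V_X\|$. So every occupied layer supplies a factor $e^{-\kappa}$. Finally, $\sum_k|Y_k|\le\sum_\xi|\xi|$ and $\|g_j\|\le\delta$.
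\end{proof}

\subsection{Sums over diagrams}\label{sec:trees}

We bound all sums by sums over rooted \emph{trees}. Each vertex of a tree carries a piece and one of two colours. The children of a vertex carry distinct coloured pieces that meet the piece of their parent. The weight of a tree is $\prod\nu(\xi)$.

By \eqref{KP} and induction on the depth, the trees with a given coloured root $\xi$ have total weight at most $\nu(\xi)e^{\theta|\xi|}$. Hence the nonempty forests whose coloured roots are distinct and meet $\mathcal U$ have total weight at most
\begin{equation}\label{forest}
e^{\theta|\mathcal U|}-1 .
\end{equation}

A heap on $\mathcal U$ is encoded injectively by such a forest. Span each polymer by a tree, rooted at a piece that meets the preceding level, or $\mathcal U$ for the first level. Attach the root to a piece that it meets in the preceding level, if there is one. Use the second colour for these roots and the first colour for all other vertices. Diagrams are encoded in the same way, with the edge polymers as first level and $\mathcal U$ contained in the two edge columns.

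\begin{lem}\label{bulk}
We have $\cZ_n\ne0$ and $\Gamma^*e^{-n\tau K}\Gamma=q_*^n\cZ_n\widehat G_n$. There are nonzero numbers $c_N,\zeta$, holomorphic in $V$, such that
\[
\cZ_n=c_N\zeta^{-n}\big(1+O_N(e^{-\kappa n})\big).
\]
\end{lem}

\begin{proof}
By inclusion--exclusion,
\[
\cZ_n(\mathcal U)=\sum_{\mathcal C}\prod_{\chi\in\mathcal C}(-w(\chi))\;\cZ_n(\supp\mathcal C),
\]
where $\mathcal C$ runs over families of disjoint bulk polymers that all meet $\mathcal U$. Iterate this identity on the terms with $\mathcal C\ne\emptyset$. The remainder tends to zero by \eqref{forest}. So $\cZ_n(\mathcal U)$ equals $\cZ_n$ times the sum over heaps on $\mathcal U$. Taking $\mathcal U$ to be all of space-time shows that $\cZ_n\ne0$. With \eqref{edge}, this gives the first formula.

The same argument for the polymers avoiding $\mathcal U$ gives $|\cZ_n(\mathcal U\cup\{x\})/\cZ_n(\mathcal U)-1|\le e^\theta-1$. By translation invariance, $\cZ_{n-1}=\cZ_n(\text{slot }1)$. Thus $|\cZ_{n-1}/\cZ_n|\ge(2-e^\theta)^{M+1}$, and this ratio is the sum over heaps on slot 1.

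Heaps that avoid slot $n+1$ have weights independent of $n$. The others occupy all of the layers $1,\dots,n$, so they contribute $O_N(e^{-\kappa n})$. Hence $\cZ_{n-1}/\cZ_n=\zeta+O_N(e^{-\kappa n})$ with $\zeta\ne0$. The asymptotic formula follows, and the convergence is uniform in $V$.
\end{proof}

\subsection{The renewal equation}\label{sec:renewal}

Cut a diagram between slots $k$ and $k+1$ whenever it has no piece in layer $k\le n$. The resulting segments are diagrams, and they can be chosen independently of each other. Let $\ww_m$ be the total weight of uncut segments with $m$ slots. Let $\uu_m$ be the same quantity for the segment containing slot $n+1$. By Lemma \ref{represent},
\[
\widehat G_n=\sum_{r\ge0}\ \sum_{m_0+\dots+m_r=n+1}\uu_{m_0}\ww_{m_1}\cdots\ww_{m_r}.
\]
An uncut segment occupies $m-1$ layers and has $2m$ points in the edge columns. Lemma \ref{weights} and \eqref{forest} give
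\begin{equation}\label{kernel}
\|\uu_m-\delta_{m,1}\|,\ \|\ww_m-\delta_{m,1}\|\le e^{-\kappa(m-1)}(e^{2\theta m}-1).
\end{equation}

Put $\uu(z)=\sum_m\uu_mz^{m-1}$ and $\ww(z)=\sum_m\ww_mz^m$. Then $\sum_nz^n\widehat G_n=\uu(z)(1-\ww(z))^{-1}$ for small $z$. For $|z|\le R$, \eqref{kernel} yields
\[
\|\uu(z)-1\|\le5\theta,\qquad\|\ww(z)-z\|\le5\theta|z|.
\]
In this disc, $1-\ww(z)$ is therefore invertible whenever $|z-1|\ge\frac12$. By homotopy to $(1-z)^4$, its determinant has exactly four zeros in $|z-1|<\frac12$. Cauchy's formula gives
\begin{equation}\label{An}
\widehat G_n=A_n+O(R^{-n}),\qquad
A_n=-\frac1{2\pi i}\oint_{|z-1|=1/2}z^{-n-1}\uu(z)(1-\ww(z))^{-1}\,dz .
\end{equation}
The sequence $A_n$ is a finite combination of the sequences $n^pz_i^{-n}$, where the $z_i$ are these zeros. Both $A_0$ and $A_1$ equal $1+O(\theta)$, uniformly in $N$, and are holomorphic in $V$. Define
\begin{equation}\label{hdef}
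\tilde\hh=\text{traceless part of }-\tau^{-1}\log\big(A_0^{-1/2}A_1A_0^{-1/2}\big),
\end{equation}
using principal branches. This function is holomorphic on the ball $\|V\|_a<\bar t$, and bounded uniformly in $N$.

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{A}(i) and (ii)]
Put $\lambda=q_*/\zeta$. Since $\|A_n\|\le C2^n$, Lemma \ref{bulk} and \eqref{An} give
\begin{equation}\label{asym}
\Gamma^*e^{-n\tau K}\Gamma=c_N\lambda^n\big(A_n+O_N(R^{-n})\big).
\end{equation}
Varying the term $V_\Lambda$ changes $K$ by an arbitrary small matrix. So, for a dense set of $V$ in the complex ball, $e^{-\tau K}$ has simple eigenvalues $y$ whose spectral projections satisfy $\Gamma^*\cP_y\Gamma\ne0$. For such $V$, the left side of \eqref{asym} equals $\sum_yy^n\,\Gamma^*\cP_y\Gamma$.

Comparing exponentials, we see that each $y$ with $|\lambda/y|<R$ has $\lambda/y$ among the $z_i$. There are thus at most four such $y$. If $\cP$ is the sum of their projections, then
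\begin{equation}\label{exact}
\Gamma^*e^{-n\tau K}\cP\Gamma=c_N\lambda^nA_n\qquad(n\ge0).
\end{equation}
As $A_0$ has rank four, there are exactly four. By continuity, for every $V$ in the ball, four eigenvalues satisfy $|\lambda/y-1|\le\frac12$, all others satisfy $|\lambda/y|\ge R$, and \eqref{exact} holds.

Now let $V$ be Hermitian. Then $E_5-E_4\ge\tau^{-1}\log(2R/3)\ge\gamma-\eta$, and $S=c_NA_0$ is invertible. This proves (i).

By \eqref{exact}, $A_0^{-1/2}A_1A_0^{-1/2}=\lambda^{-1}e^{-\tau U^*KU}$. This matrix is close to $1$, so $\tilde\hh=\hh$. Since $\hh(0)=0$, Cauchy's estimates for $z\mapsto\hh(zV)$ give the bounds on $\hh_k$ and on the remainder after first order. Let $U_0$ be the value of $U$ at $V=0$. Because $H^0U_0=0$, the term $\hh_1$ is the traceless part of $U_0^*VU_0$. Weyl's inequality completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
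For use in Corollary \ref{B}, we prove \eqref{decouple} for the larger family
\begin{equation}\label{Fbeta}
F(r)=e^{-\mu r}(1+r)^{-\alpha}\Big(\frac{1+N-r}{1+N}\Big)^\beta,\qquad0\le\beta<\alpha-1 .
\end{equation}

\emph{Trees that travel far.} Let $\mu_0=1/\ell$. For $0\le r\le M$, put
\[
f(r)=e^{-\mu\ell r}(1+r)^{-\alpha}\Big(\frac{1+M-r}{1+M}\Big)^\beta .
\]
Then $f(M)\le CF(N)$. Moreover,
\begin{equation}\label{conv}
\sum_{c''=0}^Mf(|c-c''|)f(|c''-c'|)\le C_*f(|c-c'|),
\end{equation}
with $C_*$ depending only on $\alpha$ and $\beta$. To see this, let $r=|c-c'|$, and let $u\ge s$ be the two distances on the left. Then $u\ge r/2$, $u+s\ge r$, and $1+M-u\le(1+M-r)(1+s)$. The summand is therefore at most $2^\alpha f(r)(1+s)^{\beta-\alpha}$, which is summable in $s$.

Let $x$ be a point in column $c$, and let $n_{c'}(\xi)\le2$ be the number of points of $\xi$ in column $c'$. We can arrange that
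\begin{equation}\label{twopoint}
\sum_{\xi\ni x}2\nu(\xi)e^{\theta|\xi|}\,n_{c'}(\xi)\le\frac{f(|c-c'|)}{1+C_*}.
\end{equation}
Pieces not coming from $V$ contribute $O(\delta)$, and only for $|c-c'|\le12$. There $f$ is bounded below independently of $\ell$, so it suffices to take $\tau$ large. A contributing set $X$ contains two sites whose distance differs from $\ell|c-c'|$ by at most $14\ell$. These pieces contribute at most $C\|V\|_Ff(|c-c'|)$, so it suffices to take $\bar t'$ small.

Consider the trees whose root contains $x$ and which meet column $c'$. Select a path from the root to a piece meeting that column. Summing over the side branches gives a factor $e^{\theta|\xi|}$ for each piece $\xi$ on the path. By \eqref{conv} and \eqref{twopoint}, the total weight of these trees is at most
\begin{equation}\label{far}
\sum_{p\ge1}\frac{C_*^{p-1}}{(1+C_*)^p}\,f(|c-c'|)=f(|c-c'|).
\end{equation}

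\emph{Comparison with independent edges.} Call a diagram \emph{left} if it avoids column $M$, and \emph{right} if it avoids column $0$. Section \ref{sec:renewal} applies to each class. It gives $2\times2$ matrices $\widehat G_n^L,A_n^L,\tilde\hh^L$ and $\widehat G_n^R,A_n^R,\tilde\hh^R$.

It also applies to arbitrary pairs of a left and a right diagram, cut at the layers that are empty in both. The corresponding kernels $\uu_m^\times,\ww_m^\times$ again satisfy \eqref{kernel}, and $\widehat G_n^\times=\widehat G_n^L\otimes\widehat G_n^R$. Hence $A_n^\times-A_n^L\otimes A_n^R=O((2/R)^n)$. This difference is an exponential polynomial whose bases have modulus greater than $4/9>2/R$, so it vanishes. It follows that
\[
\tilde\hh^\times=\tilde\hh^L\otimes1+1\otimes\tilde\hh^R .
\]

A pair of disjoint left and right diagrams superposes to a single diagram, which determines the pair. By Lemma \ref{represent}(a), it has the same weight. These terms cancel in $\ww_m-\ww_m^\times$. In the forest of any remaining term, either one tree meets both edge columns, or a tree rooted in column $0$ meets a tree rooted in column $M$. By \eqref{forest}, \eqref{far} and \eqref{conv},
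\[
\|\ww_m-\ww_m^\times\|\le Ce^{-\kappa(m-1)}e^{2\theta m}\Big(mf(M)+m^2\sum_cf(c)f(M-c)\Big)\le Cm^2e^{-\kappa(m-1)}e^{2\theta m}f(M).
\]
The same bound holds for $\uu_m-\uu_m^\times$. Inserting these bounds in \eqref{An} and \eqref{hdef}, we obtain
\begin{equation}\label{compare}
\|\JJ\|+\|\hh_L-\tilde\hh^L\|\le C\|\hh-\tilde\hh^\times\|\le CF(N).
\end{equation}
This holds on the complex ball $\|V\|_F<\bar t'$. Schwarz's lemma for $z\mapsto\JJ(zV)$ gives \eqref{decouple}.

\emph{Locality.} Now let $\beta=0$. By (ii), we may assume $d\ge25\ell$. Left diagrams confined to the columns $c\le d/\ell-3$ have the same weights for $V$ and $V'$. By \eqref{far}, the others contribute at most
\[
Cme^{-\kappa(m-1)}e^{\theta m}\sum_{r\ge d}F(r)
\]
to $\uu_m^L$ and $\ww_m^L$. Together with \eqref{compare}, this bounds $\|\hh_L(V)-\hh_L(V')\|$ by $C\sum_{r\ge d}F(r)$. Schwarz's lemma for $z\mapsto\hh_L(zV)-\hh_L(zV')$ gives \eqref{local}. The statement for $\hh_R$ follows by reflection.
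\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $\mathbf S_{\rm tot}=\sum_i\mathbf S_i$, and write
\[
V=V'+tN^{-\alpha}\big(\tfrac12\mathbf S_{\rm tot}^2-N\big),\qquad V'=t\sum_{i<j}\big(|i-j|^{-\alpha}-N^{-\alpha}\big)\mathbf S_i\cdot\mathbf S_j .
\]
Since $0\le r^{-\alpha}-N^{-\alpha}\le\alpha r^{-\alpha}(N-r)/N$ and $\beta\le1$, we have $\|V'\|_F\le C|t|$ for the function \eqref{Fbeta} with $\mu=0$. The map $\Gamma$ intertwines rotations. So the four lowest levels of $H^0+V'$ form a singlet and a triplet, and $\hh(V')=\JJ(V')$. By \eqref{decouple}, their splitting is $O(|t|N^{-\alpha-\beta})$.

The operator $V-V'$ commutes with $H^0+V'$, and it raises the triplet relative to the singlet by exactly $tN^{-\alpha}$. Theorem \ref{A}(i) applies along the whole segment from $V'$ to $V$, so these four states remain the lowest.
\end{proof}

\section{Block-diagonalization for many-body tails}\label{sec:block}

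We now prove Theorem \ref{C}. As in \cite{DFPRa}, we block-diagonalize on enlarged intervals and set the boundary terms aside. The new points are that the length scales grow geometrically, and that long terms are conjugated but not expanded before their scale is reached. Their norms are then preserved exactly until they are treated.

\subsection{The Hamiltonian in step $n$}

Let $L_n=100^nL_0$, and define the intervals
\[
\Delta_j^n=(jL_n,(j+2)L_n],\quad I_j^n=((j-1)L_n,(j+3)L_n],\quad J_j^n=((j-2)L_n,(j+4)L_n].
\]
Put $f_n=|t|\phi_n$, where
\[
\phi_0=L_0,\qquad\phi_{n+1}=\tfrac12\phi_n+200\sum_{L_n/2<r\le L_{n+1}/2}rv_r .
\]
Then $s:=\sum_nf_n\le(2L_0+400)|t|$.

\begin{lem}\label{flow}
If $L_0$ is large enough, and then $|t|$ is small enough, there are unitaries $U_n$ and real numbers $E^{(n)}$ with
\[
U_n^*KU_n=E^{(n)}+H^0+\sum_{m<n}\sum_jD_j^m+\sum_jT_j^n+W_n+t\sum_{|I|>L_n/2}U_n^*V_IU_n .
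\]
All terms are Hermitian, and:
\begin{itemize}
\item[a)] conjugation by $U_n$ enlarges supports by at most $L_n/4$ on each side;
\item[b)] $T_j^n$ acts on $\Delta_j^n\cap\Lambda$, and $\|T_j^n\|\le f_n$;
\item[c)] $D_j^m$ acts on $J_j^m\subseteq\Lambda$, annihilates $\Ran P_{J_j^m}$, and $\|D_j^m\|\le(3+12/\gamma)f_m$;
\item[d)] $\|W_n\|\le7\sum_{m<n}f_m$.
\end{itemize}
\end{lem}

\begin{proof}
For $n=0$, group the terms with $|I|\le L_0/2$ according to their left endpoints. Now assume the statement for $n$, and put $L=L_n$ and $\mathcal G=H^0+\sum_{m<n}\sum_jD_j^m$. The constants $C$ in this proof do not depend on $L_0$.

A bond lies in at most six of the intervals $J_j^m$ of each scale. So the sum $D_I$ of those $D_j^m$ with $J_j^m\subseteq I$ satisfies
\begin{equation}\label{rel}
\pm D_I\le CsH_I .
\end{equation}

\emph{The generators.} Call $j$ \emph{inner} if $J_j^n\subseteq\Lambda$, and \emph{outer} otherwise. At most seven outer $j$ have $T_j^n\neq0$. For inner $j$, write $I=I_j^n$, $J=J_j^n$, $T=T_j^n$ and $G_I=H_I+D_I$. By \eqref{rel}, $G_I\ge\frac\gamma2Q_I$ and $G_IP_I=0$. With inverses taken on $\Ran Q_I$, set
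\[
Z_j=G_I^{-1}Q_ITP_I-\text{h.c.}
\]
Then $\|Z_j\|\le2f_n/\gamma$ and $[Z_j,G_I]=-Q_ITP_I-P_ITQ_I$.

Let $\partial$ be the sum of the terms of $\mathcal G$ that cross the boundary of $I$. It consists of two bond projections $h_\pm$ and at most twelve terms $D$ of each earlier scale, of total norm at most $Cs\le1$. It acts on $J$, and $\partial P_J=0$. Define
\[
X_j=T-\omega(T)+[Z_j,\mathcal G].
\]
This operator acts on $J$, satisfies $\|X_j\|\le(3+12/\gamma)f_n$, and
\begin{equation}\label{XP}
X_jP_J=P_I(T-\omega(T))P_IP_J-\partial\,G_I^{-1}Q_ITP_J .
\end{equation}

\emph{The off-diagonal part.} The first term in \eqref{XP} has norm at most $C3^{-L}f_n$, by \eqref{ltqo}. By \eqref{rel}, $\|(G_I^{-1}-H_I^{-1})Q_I\|\le Cs$. Up to an error $Csf_n$, the second term is therefore
\[
-\sum_\pm\int_0^\infty h_\pm e^{-uH_I}Q_ITP_J\,du .
\]
Each integrand has norm at most $e^{-\gamma u}f_n$.

For a second bound, write $Q_I=1-P_I$. As $h_\pm P_J=0$, the $P_I$ part has norm at most $C3^{-L}f_n$, again by \eqref{ltqo}. For the other part, apply Lemma \ref{window}(a), with rings on the bonds of $I$ only, to the component of $J\setminus\Delta_j^n$ containing the bond of $h_\pm$. Unless this window shrinks $L$ times, it still contains that bond. Hence $\|h_\pm e^{-uH_I}TP_J\|\le f_nu^L/L!$. Altogether,
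\[
\|X_jP_J\|\le C(\delta_L+s)f_n,\qquad\delta_L=3^{-L}+\int_0^\infty\min\big(e^{-\gamma u},\,3^{-L}+u^L/L!\big)\,du ,
\]
and $\delta_L\to0$ as $L\to\infty$. Put $D_j^n=Q_JX_jQ_J$. Then c) holds, and $\|X_j-D_j^n\|\le2\|X_jP_J\|$.

\emph{The conjugation.} Let $\mathcal W=\prod_{j\text{ inner}}e^{-Z_j}$, ordered by the residue of $j$ modulo 4, and put $U_{n+1}=U_n\mathcal W$. The circuit $\mathcal W$ has depth four and enlarges supports by at most $16L$ on each side. This gives a). Telescoping yields
\[
\mathcal W^*\mathcal G\mathcal W=\mathcal G+\sum_{j\text{ inner}}\int_0^1\mathcal W_{j,u}^*[Z_j,\mathcal G]\mathcal W_{j,u}\,du ,
\]
where $\mathcal W_{j,u}$ consists of $e^{-uZ_j}$ and the subsequent gates.

Only boundedly many gates affect an operator on $J_j^n$, and each is within $Cf_n$ of the identity. So the $j$-th integral plus $\mathcal W^*T_j^n\mathcal W$ equals $\omega(T_j^n)+D_j^n+R_j$, where $R_j$ acts on an interval of length $38L$ and
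\[
\|R_j\|\le C(\delta_L+s)f_n .
\]
The outer terms are added to $W_n$ and conjugated with it, which gives d).

It remains to form the $T_j^{n+1}$. We use the $R_j$ and the terms $tU_{n+1}^*V_IU_{n+1}$ with $L_n/2<|I|\le L_{n+1}/2$. Each of these acts on an interval of length at most $L_{n+1}$, and we group them by the left endpoint of that interval. A group contains at most $100$ of the $R_j$, and at most $L_{n+1}\le200r$ of the $V_I$ of each length $r$. Choose $L_0$, and then $|t|$, so that $100\|R_j\|\le f_n/2$ for all $n$. This gives b).
\end{proof}

\subsection{Proof of Theorem \ref{C}}

(i) Once $L_n\ge2N$, every $j$ is outer and no $V_I$ is left. So $K$ is unitarily equivalent to $E+H^0+D+W$, where $\pm D\le C|t|H^0$, $DP=0$ and $\|W\|\le C|t|$. The min-max principle gives (i).

(ii) The four lowest eigenvalues of $H^0+D+W$ are those of $PWP$ on $\Ran P$, up to $O(t^2)$. An outer term from step $m$ is supported within distance $CL_{m'}$ of the ends at each step $m'\ge m$. That step therefore changes it by at most $Cf_{m'}f_m$. Hence, for every $n$,
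\[
W=\sum_{m<n}\ \sum_{j\text{ outer}}T_j^m+O(t^2+|t|\epsilon_n),\qquad\epsilon_n=\sum_{m\ge n}\phi_m .
\]
Note that $\epsilon_n\to0$ as $n\to\infty$.

For fixed $n$, the double sum is built from boundedly many $tV_I$ by sums, products, exponentials and uniformly bounded inverses of matrices of bounded size. It thus equals $tW'_n+O(C_nt^2)$, where $W_n'$ does not depend on $t$ and $C_n$ does not depend on $N$. So the spacings of $E_1,\dots,E_4$ are those of $tPW'_nP$, up to $C|t|\epsilon_n+C_nt^2$.

Divide by $t$ and let $t\to0$ at fixed $N$. This shows that the spacings of $PW_n'P$ and $P\sum_IV_IP$ differ by at most $C\epsilon_n$. The error in (ii) is therefore at most $C|t|\epsilon_n+C_nt^2$ for every $n$, and so it is $o(|t|)$.

(iii) Take $V_I=-v_{|I|}Q_I$. Then $K$ vanishes on $\Ran P$. Let $\psi$ have $S^3=1$ at both sites of a central bond, and be a ground state on each of the two remaining intervals. Then $Q_I\psi=\psi$ for every $I$ containing that bond. So $\psi\perp\Ran P$, and for $t>0$,
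\[
\langle\psi,K\psi\rangle\le3-t\Sigma_N,\qquad\Sigma_N=\sum_{2\le r\le N/2}(r-1)v_r\longrightarrow\infty .
\]
The lowest eigenvalue of $K$ on $(\Ran P)^\perp$ is positive at $t=0$. It therefore vanishes at some $t_N\le3/\Sigma_N$, and there $E_1=E_5=0$. \qed

\section{Sharpness of the hypotheses}

The second part of the next proposition is a quantum counterpart of a phenomenon found for classical Gibbs fields in \cite{DM}.

\begin{prop}\label{sharp}
(a) Let $V=-t\sum_{i<j}|i-j|^{-\alpha}S_i^3S_j^3$ with $\alpha\le1$ and $t>0$. Then $E_3-E_1\to\infty$ as $N\to\infty$. So the restriction $\alpha>1$ is necessary.

(b) Theorem \ref{A}(ii) is false if $e^{a|X|}$ is replaced by a weight $\rho(|X|)$ with $\log\rho(m)=o(m)$.
\end{prop}

\begin{proof}
(a) Let $d_{ij}$ project onto the configurations with $(S_i^3,S_j^3)\ne\pm(1,1)$. Then
\[
1-S_i^3S_j^3\ge d_{ij},\qquad h_i\ge1-d_{i,i+1},\qquad d_{i,i+1}\le d_{ij}+d_{i+1,j}.
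\]
The two fully polarized states are eigenvectors of $K$, with a common energy $E_*$. Summing the last inequality with weights $1/(1+|i-j|)$ gives $K-E_*\ge(ct\log N-1)\sum_id_{i,i+1}$ for some $c>0$. The sum on the right is at least $1$ on the orthogonal complement of the two polarized states.

(b) Suppose that the statement holds with the weight $\rho$. Let $A=\sum_i(S_i^3)^2$. The nearest-neighbour interaction $e^{zA}H^0e^{-zA}-H^0$ lies in the ball of half the radius for all $|z|\le z_0$, where $z_0>0$ does not depend on $N$. Let $\mathsf b(z)$ be the derivative of $\hh$ at this interaction in the direction of a term $V_\Lambda=B$. By Cauchy's estimate, $\|\mathsf b(z)\|\le C\rho(N)\|B\|$.

For imaginary $z$ and Hermitian $B$, first-order perturbation theory gives
\[
\tr\mathsf b(z)^2=\tr B_z^2-\tfrac14(\tr B_z)^2,\qquad B_z=Pe^{-zA}Be^{zA}P .
\]
Both sides are holomorphic in $z$ and $B$, so the identity holds for $z=z_0$ and all $B$. For $B$ of rank one, the right side equals $\frac34(\tr B_z)^2$. Hence $\|e^{z_0A}Pe^{-z_0A}\|\le C\rho(N)$.

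On the other hand, for one site and real $x$,
\[
\Gamma_{\{i\}}^*e^{x(S_i^3)^2}\Gamma_{\{i\}}=\tfrac13\big(1+2e^x+\sigma^1\otimes\sigma^1+\sigma^2\otimes\sigma^2+(2e^x-1)\sigma^3\otimes\sigma^3\big).
\]
The induction used for \eqref{gram} then gives $\Gamma^*e^{xA}\Gamma=\big(\frac{1+2e^x}3\big)^N(1+o(1))$. Taking $x=\pm2z_0$, we find
\[
\|e^{z_0A}Pe^{-z_0A}\|=\Big(\frac{5+4\cosh2z_0}9\Big)^{N/2}(1+o(1)).
\]
This grows exponentially in $N$, a contradiction.
\end{proof}

\begin{thebibliography}{DFPRa}
\small
\bibitem[AKLT]{AKLT} I. Affleck, T. Kennedy, E.H. Lieb, H. Tasaki. \emph{Valence bond ground states in isotropic quantum antiferromagnets.} Commun. Math. Phys. 115, 477--528 (1988).
\bibitem[AN]{AN} M. Aizenman, B. Nachtergaele. \emph{Geometric aspects of quantum spin states.} Commun. Math. Phys. 164, 17--63 (1994).
\bibitem[BHM]{BHM} S. Bravyi, M.B. Hastings, S. Michalakis. \emph{Topological quantum order: stability under local perturbations.} J. Math. Phys. 51, 093512 (2010).
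\bibitem[CIV]{CIV} M. Campanino, D. Ioffe, Y. Velenik. \emph{Ornstein--Zernike theory for finite range Ising models above $T_c$.} Probab. Theory Relat. Fields 125, 305--349 (2003).
\bibitem[CMS]{CMS} \'A. Capel, T. M\"obus, K. Schmidt-Brauns. \emph{Local ground-state stability under distant perturbations and weak errors in long-range quantum systems.} arXiv:2612.06286.
\bibitem[dC]{dC} J. des Cloizeaux. \emph{Extension d'une formule de Lagrange \`a des probl\`emes de valeurs propres.} Nucl. Phys. 20, 321--346 (1960).
\bibitem[DFPR]{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, S. Rossi. \emph{Lie-Schwinger block-diagonalization and gapped quantum chains: analyticity of the ground-state energy.} J. Funct. Anal. 279 (2020); arXiv:1908.07486.
\bibitem[DFPRa]{DFPRa} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, A. Ranallo. \emph{Boundary effects and the stability of the low energy spectrum of the AKLT model.} arXiv:2308.02811.
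\bibitem[DM]{DM} R.L. Dobrushin, M.R. Martirosyan. \emph{Nonfinite perturbations of Gibbs fields.} Theor. Math. Phys. 74, 10--20 (1988).
\bibitem[DS]{DS} W. De Roeck, M. Sch\"utz. \emph{An exponentially local spectral flow for possibly non-self-adjoint perturbations of non-interacting quantum spins, inspired by KAM theory.} arXiv:1512.07612.
\bibitem[FP]{FP} J. Fr\"ohlich, A. Pizzo. \emph{Lie-Schwinger block-diagonalization and gapped quantum chains.} Commun. Math. Phys. 375, 2039--2069 (2020).
\bibitem[G]{G} Z.-X. Gong, M.F. Maghrebi, A. Hu, M.L. Wall, M. Foss-Feig, A.V. Gorshkov. \emph{Topological phases with long-range interactions.} arXiv:1505.03146.
\bibitem[KP]{KP} R. Koteck\'y, D. Preiss. \emph{Cluster expansion for abstract polymer models.} Commun. Math. Phys. 103, 491--498 (1986).
\bibitem[KT]{KT} T. Kennedy, H. Tasaki. \emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin chains.} Commun. Math. Phys. 147, 431--484 (1992).
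\bibitem[LL]{LL} M.F. Lapa, M. Levin. \emph{Stability of ground state degeneracy to long-range interactions.} arXiv:2107.11396.
\bibitem[MN]{MN} A. Moon, B. Nachtergaele. \emph{Stability of gapped ground state phases of spins and fermions in one dimension.} J. Math. Phys. 59, 091415 (2018).
\bibitem[MZ]{MZ} S. Michalakis, J.P. Zwolak. \emph{Stability of frustration-free Hamiltonians.} Commun. Math. Phys. 322, 277--302 (2013).
\bibitem[NSY]{NSY} B. Nachtergaele, R. Sims, A. Young. \emph{Quasi-locality bounds for quantum lattice systems. Part II.} Ann. Henri Poincar\'e 23, 393--511 (2022).
\bibitem[SW]{SW} O. Szehr, M.M. Wolf. \emph{Perturbation theory for parent Hamiltonians of matrix product states.} arXiv:1402.4175.
\bibitem[V]{V} G.X. Viennot. \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas.} Lecture Notes in Math. 1234, 321--350 (1986).
\bibitem[Y]{Y} D.A. Yarotsky. \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems.} Commun. Math. Phys. 261, 799--819 (2006).
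\end{thebibliography}
\end{document}
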